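\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\title[Sharp global well-posedness for gDNLS]{Sharp global well-posedness for the generalized derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generalized derivative nonlinear Schr\"odinger equation
$$iu_t+u_{xx}=i|u|^{2\sigma}u_x$$
is globally well-posed in $H^s(\R)$ whenever $\frac12\le\sigma<1$ and $1\le s<2\sigma+\frac52$, with uniqueness in the whole class $L^\infty_tH^1_x$. Pineau and Taylor had obtained global well-posedness for $\frac{\sqrt3}{2}<\sigma<1$ and $1\le s<4\sigma$. Our upper bound on $s$ is optimal: for $s\ge2\sigma+\frac52$ there are smooth, compactly supported data with no solution in $C([0,T];H^s)$. The exponent $\sigma=\frac12$ is also the exact threshold for uniqueness when a force in $L^1_tH^1_x$ is allowed. Uniqueness in $L^\infty_tH^1_x$ then holds for $\frac12\le\sigma<1$ and fails for every $0<\sigma<\frac12$.
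\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this article is the Cauchy problem for the \emph{generalized derivative nonlinear Schr\"odinger equation}
\begin{equation}\label{gDNLS}\tag{gDNLS}
\begin{cases}
i\partial_tu+\partial_x^2u=i|u|^{2\sigma}\partial_xu,\\
u(0)=u_0,
\end{cases}
\end{equation}
for $u:\R\times\R\to\mathbb C$ and $0<\sigma<1$. At $\sigma=1$ this is the integrable derivative NLS equation of plasma physics. Interest in other powers comes largely from Liu, Simpson and Sulem \cite{LSS}, whose orbital stability theorem for the solitons assumes a well-posedness theory in $H^1$.

When $\sigma<1$, the coefficient $|u|^{2\sigma}$ is not $C^2$. At low regularity, this prevents a direct use of the gauge transformation that removes the derivative from the nonlinearity. At high regularity, it limits how smooth a solution can be. On the other hand, the problem is $L^2$ subcritical for the scaling $u\mapsto\lambda^{\frac1{2\sigma}}u(\lambda^2t,\lambda x)$. The $H^1$ norm is therefore controlled by the formally conserved mass and energy,
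$$M(u)=\frac12\int|u|^2dx,\qquad E(u)=\frac12\int|u_x|^2dx+\frac1{2(\sigma+1)}\RE\int i|u|^{2\sigma}\bar uu_x\,dx.$$

\subsection{Results}
A \emph{solution} on a compact interval $I$ is a distributional solution in $L^\infty(I;H^1)$. It automatically belongs to $C(I;L^2)$. Our main result is the following.

\begin{theorem}\label{main}
Let $\frac12\le\sigma<1$ and $1\le s<2\sigma+\frac52$. Then \eqref{gDNLS} is globally well-posed in $H^s(\R)$. More precisely, each $u_0\in H^s$ gives rise to a solution $u\in C(\R;H^s)$ which conserves $M$ and $E$. For every $T>0$, it is the only solution in $L^\infty([-T,T];H^1)$, and $u_0\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$. If $\|u_0\|_{H^1},\|\tilde u_0\|_{H^1}\le R$, then
\begin{equation}\label{lip}
\|u(t)-\tilde u(t)\|_{L^2}\le C_Re^{C_R|t|}\|u_0-\tilde u_0\|_{L^2}.
\end{equation}
\end{theorem}

The range of $s$ cannot be extended upward.

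\begin{theorem}\label{nonexist}
Let $0<\sigma<1$, and let $u_0\in C_c^\infty(\R)$ equal $cx$ near the origin, where $c>0$. If $s\ge2\sigma+\frac52$, then \eqref{gDNLS} has no solution in $C([0,T];H^s)$ for any $T>0$.
\end{theorem}

To explain the role of $\sigma=\frac12$, we add a force:
\begin{equation}\label{forced}
\partial_tu=i\partial_x^2u+|u|^{2\sigma}\partial_xu+f,\qquad u(0)=u_0.
\end{equation}

\begin{theorem}\label{dichotomy}
Let $T>0$.

a) If $\frac12\le\sigma<1$, $u_0\in H^1$ and $f\in L^1([0,T];H^1)$, then \eqref{forced} has at most one solution in $L^\infty([0,T];H^1)$.

b) If $0<\sigma<\frac12$, there are arbitrarily small $f\in L^1([0,T];H^1)$ for which \eqref{forced} with $u_0=0$ has two distinct solutions in $L^\infty([0,T];H^1)$.
\end{theorem}

\begin{remark}
Pineau and Taylor \cite{PT1} asked for the smallest $\sigma$ such that \eqref{gDNLS} is well-posed in $H^1$. Theorem \ref{dichotomy} gives the answer $\frac12$ if well-posedness is understood to include uniqueness in $L^\infty H^1$ under forcing in $L^1H^1$. We do not decide whether uniqueness fails for $\sigma<\frac12$ with $f=0$, or in the smaller class $C([0,T];H^1)$. Without a force, we show only that \eqref{lip} fails for $\sigma<\frac12$; see Remark \ref{solitons}.
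\end{remark}

\subsection{History on well-posedness}
For $\sigma=1$, global well-posedness was proved in $H^{1/2}$ by Bahouri and Perelman \cite{BP} and in $L^2$ by Harrop-Griffiths, Killip, Ntekoume and Vi\c san \cite{HKNV}. For $\sigma<1$, local solutions in weighted spaces were built in \cite{Sa,LPS}. Hayashi and Ozawa \cite{HO} obtained local $H^2$ solutions and uniqueness in $L^\infty H^{3/2}$ for $\sigma\ge\frac12$. They also constructed global solutions in $L^\infty H^1$ for all $0<\sigma<1$, leaving their uniqueness open.

The closest work to ours is \cite{PT1}. It proves global well-posedness for $\frac{\sqrt3}2<\sigma<1$ and $1\le s<4\sigma$, with uniqueness in an auxiliary space, and local well-posedness for $\frac12<\sigma<1$ and $2-\sigma<s<4\sigma$. In the sequel \cite{PT2}, the same authors found the optimal upper Sobolev threshold for semilinear equations with rough power nonlinearities, improving the non-regularity results of \cite{CDW}. They predicted there that \eqref{gDNLS} is well-posed for $s<\min\{2\sigma+\frac52,4\sigma+1\}$, and suggested that a sharp global result might be possible for the powers treated in \cite{PT1}. Theorems \ref{main} and \ref{nonexist} confirm this for all $\frac12\le\sigma<1$, and show that the restriction $s<4\sigma+1$ is not needed.

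\subsection{Outline of the proofs}
The key step is an $L^4_{t,x}$ Strichartz estimate, with no loss of derivatives, for $\partial_t-i\partial_x^2-|u|^{2\sigma}\partial_x$. We follow \cite{PT1} in using a partial gauge transformation at each frequency $N$. There the gauge acts where $|u|\gtrsim N^{-1/2}$ and the errors are estimated perturbatively, at a cost of $1-\sigma$ derivatives. We lower the threshold to $N^{-1}$ and build the gauge from the low frequency part $U$ of $u$. The remaining transport term is then harmless, but a large real potential $V$ appears, with $|V_x|\lesssim N^{2-2\sigma}|U_x|^2$ to leading order. We keep $V$ in the operator and prove the $L^4$ bound by an interaction identity in which only $V_x$ enters. Since $U$ is transversal to waves of frequency $N$, a bilinear estimate gains $N^{-1}$. This suffices exactly when $\sigma\ge\frac12$. The use of such identities for bilinear and Strichartz bounds is due to Planchon and Vega \cite{PV} and, for quasilinear flows, to Ifrim and Tataru \cite{IT}.

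At high regularity we measure smoothness in time, as in \cite{Ka,PT1}. From \cite{PT2} we take two ideas: $|u|^{2\sigma}$ has almost $2\sigma+\frac1p$ derivatives in $L^p$, and a dual Strichartz norm lets one use $p<2$. The first goes back to Bourdaud and Meyer \cite{BM} for $|u|$. We prove the version we need by splitting into intervals of monotonicity, in the manner of Ghisi and Gobbino \cite{GG}.

For $\sigma<\frac12$, a wave of frequency $N$ that is small in $H^1$ can be modulationally unstable at a rate that is a positive power of $N$. We use the force to switch on a sequence of such waves, each of which amplifies the difference of two solutions. Deriving forced non-uniqueness from instability is an idea of Vishik \cite{Vi}. A cascade from infinite frequency was used by Christ \cite{Ch} for generalized solutions of NLS.

\section{Preliminaries}
We write $\mu=2\sigma$, $\langle f,g\rangle=\RE\int f\bar g\,dx$ and $B^s=B^s_{2,\infty}(\R)$. Implicit constants may depend on $\sigma$ and on Sobolev indices, but never on the parameter $\eps$ introduced below. Through Section \ref{sec:wp-high} we assume $1\le\mu<2$, except in the proof of Theorem \ref{nonexist}.

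\subsection{Littlewood-Paley decomposition}
For dyadic $N$, let $P_{\le N}$ be the usual smooth projection, with symbol supported in $|\xi|\le2N$. Let $P_N=P_{\le N}-P_{\le N/2}$, and let $P_N^\pm$ be its positive and negative frequency parts. The family $\mathcal P=\{P_{\le1}\}\cup\{P_N^\pm:N\ge2\}$ sums to the identity. On a time interval of length at most one, set
$$S=L^\infty_tL^2_x\cap L^4_{t,x},\qquad S'=L^1_tL^2_x+L^{4/3}_{t,x},\qquad\|v\|_X^2=\sum_{P\in\mathcal P}\|Pv\|_S^2.$$
The square function estimate and Minkowski's inequality give
\begin{equation}\label{LP}
\|v\|_S\lesssim\|v\|_X,\qquad\sum_{P\in\mathcal P}\|Pg\|_{S'}^2\lesssim\|g\|_{S'}^2.
\end{equation}

\begin{lemma}\label{comm}
Let $R_P(a,v)=\partial_xP(av)-a\,\partial_xPv$. If $P=P_{\le N}$ or $P_N^\pm$, then $\|R_P(a,v)\|_{L^{4/3}_{t,x}}\lesssim\|a_x\|_{L^2_{t,x}}\|v\|_{L^4_{t,x}}$. Moreover,
$$\sum_{P\in\mathcal P}\|R_P(a,v)\|^2_{L^{4/3}_{t,x}}\lesssim\|a_x\|^2_{L^2_{t,x}}\|v\|_X^2.$$
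\end{lemma}

\begin{proof}
If $K$ is the kernel of $P$, then $R_P=\int K'(h)(a(x-h)-a(x))v(x-h)\,dh$ and $\int|hK'(h)|\,dh\lesssim1$. This gives the first bound. For $P=P_N^\pm$, split $a=P_{\le N/8}a+P_{>N/8}a$. The first part only interacts with frequencies $\sim N$ of $v$, so the first bound can be square summed. The second part contributes $O(N\|P_{>N/8}a\|_{L^2_{t,x}}\|v\|_{L^4_{t,x}})$, which is also square summable.
\end{proof}

\subsection{A regularized equation}
For $0\le\eps\le1$ put $F_\eps(z)=(|z|^2+\eps^2)^\sigma-\eps^\mu$. Denoting real derivatives by $D$, we have
\begin{equation}\label{F}
\begin{gathered}
0\le F_\eps(z)\le|z|^\mu,\qquad|F_\eps-F_{\eps'}|\le|\eps^\mu-\eps'^\mu|,\\
|DF_\eps(z)|\lesssim|z|^{\mu-1},\qquad|D^kF_\eps(z)|\lesssim(|z|+\eps)^{\mu-k}\quad(k=2,3).
\end{gathered}
\end{equation}
We will work with the equation
\begin{equation}\label{reg}
u_t=iu_{xx}+F_\eps(u)u_x+f.
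\end{equation}
We call a function \emph{smooth} if it lies in $C^\infty_tH^\infty_x$. Let $\eps>0$, $u_0\in H^\infty$, and let $f$ be smooth. As $F_\eps$ is real and $C^\infty$, the classical energy method gives a unique smooth local solution, which persists while its $H^2$ norm stays bounded.

For $0<\lambda\le1$, the function $\lambda^{1/\mu}u(\lambda^2t,\lambda x)$ solves \eqref{reg} with parameter $\lambda^{1/\mu}\eps$ and a rescaled force. This multiplies the $H^1$ and $H^2$ norms of $u$, and the $L^1H^1$ norm of $f$, by at most $\lambda^{\frac1\mu-\frac12}$. When $f=0$, the symmetry $u\mapsto\bar u(-t,-x)$ reverses time.

\subsection{Finite differences}
Write $\delta_hg(t)=g(t+h)-g(t)$. Norms of differences are taken over those $t$ for which they are defined. For a Banach space $Z$, let $\mathcal C^\alpha(Z)$ be the H\"older-Zygmund space on $[0,1]$. By Marchaud's inequality, its norm is equivalent to
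$$\sup_t\|g\|_Z+\sup_{t,h}h^{-\alpha}\|\delta_h^kg\|_Z$$
for any integer $k>\alpha>0$.

\section{Low regularity estimates}
This section is devoted to the following linear estimate.

\begin{proposition}\label{linear}
There is $\eta_0>0$ with the following property. Let $\eps>0$ and $I=[0,T]$ with $T\le1$. Let $u$ be a smooth solution of \eqref{reg} on $I$, with smooth $f$, such that
\begin{equation}\label{small}
\|u\|_{L^\infty_tH^1_x}+\|u_x\|_{L^4_{t,x}}+\|f\|_{L^1_tH^1_x}\le\eta_0.
\end{equation}
Put $a=F_\eps(u)$. If $v\in L^\infty(I;H^1)$ solves
\begin{equation}\label{lin}
v_t=iv_{xx}+av_x+g
\end{equation}
with $g\in L^1_tL^2_x$, then $\|v\|_S\lesssim\|v(0)\|_{L^2}+\|g\|_{S'}$. The constant does not change when $\eta_0$ is decreased.
\end{proposition}

\subsection{An interaction estimate}
We will apply the next lemma to tensor products of two solutions.

\begin{lemma}\label{inter}
Let $G(t,x,y)\in W^{1,1}(I;H^\infty(\R^2))$ have spatial Fourier support in $\{\lambda\le\xi_1-\xi_2\le\lambda'\}$ or in $\{\lambda\le\xi_2-\xi_1\le\lambda'\}$, where $0<\lambda<\lambda'$. Suppose that
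$$G_t=i\Delta G+\alpha(t,x)G_x+\alpha(t,y)G_y+iW(t,x,y)G+H,$$
where $\alpha$ and $W$ are real and bounded, $\alpha$ is smooth, and $|\alpha|\le\lambda/2$. Then
$$\lambda\sup_z\|G(t,x+z,x)\|_{L^2_{t,x}}^2\lesssim\|G\|^2_{L^\infty_tL^2_{x,y}}+\iiint|H||G|+\big(|\alpha_x(t,x)|+|\alpha_x(t,y)|\big)|G|^2.$$
\end{lemma}

\begin{proof}
By symmetry we consider the first support condition. Call the right side $Q$. Regard $\Gamma(z)=G(t,x+\frac z2,x-\frac z2)$ as a function of $z$ with values in $L^2_{t,x}$, and let $m=\sup_z\|\Gamma(z)\|$. Integrate the identity
\begin{align*}
\partial_t|G|^2={}&-2\operatorname{div}\IM(\bar G\nabla G)+\partial_x(\alpha(x)|G|^2)+\partial_y(\alpha(y)|G|^2)\\
&-(\alpha_x(x)+\alpha_x(y))|G|^2+2\RE(\bar GH)
\end{align*}
over $I\times\{x-y>z\}$. This gives $4\IM(\Gamma'(z),\Gamma(z))\le\lambda m^2+CQ$ for every $z$.

The spectrum of $\Gamma$ lies in $[\xi_0-r,\xi_0+r]$, where $\xi_0-r=\lambda/2$. Bernstein's inequality with its sharp constant, applied to inner products with fixed vectors, gives $\|\Gamma'-i\xi_0\Gamma\|\le rm$. Hence $\IM(\Gamma'(z),\Gamma(z))\ge\xi_0\|\Gamma(z)\|^2-rm^2$. Taking the supremum in $z$, we find $2\lambda m^2\le\lambda m^2+CQ$.
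\end{proof}

\subsection{Proof of Proposition \ref{linear}}
By \eqref{F} and \eqref{small}, $\|a\|_{L^\infty_{t,x}}+\|a_x\|_{L^\infty_tL^2_x}\lesssim\eta_0$. Suppose first that $v$ has frequency support in that of some $P_N^\pm$, $N\ge2$. Set
$$e=\|v\|_{L^\infty_tL^2_x},\qquad Q=\|v\|_S^2+\|g\|_{S'}\|v\|_S,\qquad U=P_{\le N/8}u.$$

\smallskip\noindent\textbf{The bilinear estimate.}
The function $U_x$ solves \eqref{lin} with source $R_{P_{\le N/8}}(a,u_x)+P_{\le N/8}f_x$. By Lemma \ref{comm}, this source is $O(1)$ in $S'$. Also $\|U_x\|_S\lesssim1$. Lemma \ref{inter}, with $G=v(x)U_x(y)$, $\alpha=a$ and $\lambda=N/4$, yields
\begin{equation}\label{bil}
N\sup_z\|U_x(\cdot+z)\,v\|^2_{L^2_{t,x}}\lesssim Q.
\end{equation}

\smallskip\noindent\textbf{The gauge transformation.}
Let $\kappa=\max\{\eps,N^{-1}\}$ and $b=F_\kappa(U)$. Since $\mu\ge1$, \eqref{F} gives
\begin{equation}\label{key}
|a-b|\lesssim N^{-1}+|u-U|,\qquad|D^2F_\kappa|\lesssim N.
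\end{equation}
As $F_\kappa$ vanishes quadratically at $0$, we may define
$$\Phi=-\frac12\int_{-\infty}^xb\,dy,\qquad w=e^{i\Phi}v,\qquad V=\Phi_t+\frac12DF_\kappa(U)[iU_x].$$
The function $V$ is real and bounded. A computation shows that $w_t=iw_{xx}+iVw+\tilde g$, where
$$\tilde g=e^{i\Phi}\big(g+(a-b)v_x\big)+\Big(\frac i4b^2-\frac12b_x-\frac i2DF_\kappa(U)[iU_x]\Big)w.$$
The last bracket is $O(1+|U_x|)$. Moreover, $\|u-U\|_{L^\infty_tL^2_x}\lesssim N^{-1}$ and $\|v_x\|_S\lesssim N\|v\|_S$. So \eqref{key} implies $\|\tilde g\|_{S'}\lesssim\|g\|_{S'}+\|v\|_S$.

The equation for $U$ gives
$$V_x=\frac12D^2F_\kappa(U)[U_x,iU_x]-\frac12DF_\kappa(U)\big[P_{\le N/8}(au_x+f)\big].$$
We estimate the first term by \eqref{key} and \eqref{bil}. For the second we use that $au_x$ is bounded in $L^2_{t,x}$ and $f$ in $L^1_tL^\infty_x$. The result is
\begin{equation}\label{force}
\sup_z\iint|V_x(t,x+z)||w(t,x)|^2\,dx\,dt\lesssim Q.
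\end{equation}

\smallskip\noindent\textbf{The $L^4$ estimate.}
Let $G=w(x)w(y)$. For $P\in\mathcal P$ with kernel $K$, put
$$G_P=\int K(h)w(x-h)w(y+h)\,dh.$$
This is the projection $P$ in the relative frequency $\xi_1-\xi_2$, so $\sum_PG_P=G$. We have $\int(1+|h|)|K|\,dh\lesssim1$ uniformly in $P$. The function $G_P$ solves the equation of Lemma \ref{inter} with $\alpha=0$, $W=V(x)+V(y)$ and
\begin{align*}
H={}&i\int K(h)\big[V(x-h)-V(x)+V(y+h)-V(y)\big]w(x-h)w(y+h)\,dh\\
&+\int K(h)\big[\tilde g(x-h)w(y+h)+w(x-h)\tilde g(y+h)\big]\,dh.
\end{align*}
In each term of $\iiint|H||G_P|$, the integral in the variable that carries neither $V$ nor $\tilde g$ is at most $e^2$. In the other variable we use the bound for $\tilde g$, or we write the difference of $V$ as an integral of $V_x$ and use Cauchy-Schwarz and \eqref{force}. Thus $\iiint|H||G_P|\lesssim e^2Q$.

For $P=P_\lambda^\pm$, Lemma \ref{inter} now gives $\|G_P(t,x,x)\|^2_{L^2_{t,x}}\lesssim\lambda^{-1}e^2Q$. For $P=P_{\le1}$, Bernstein's inequality in $x-y$ bounds the same quantity by $Ce^4$. Summing the norms, we obtain $\|v\|_{L^4_{t,x}}^4=\|w^2\|_{L^2_{t,x}}^2\lesssim e^2Q$. It follows that
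\begin{equation}\label{L4}
\|v\|_S\lesssim e+\|g\|_{S'}.
\end{equation}
By Bernstein's inequality, \eqref{L4} also holds when $v$ has frequency support in $[-2,2]$.

\smallskip\noindent\textbf{Energy estimate and summation.}
An integration by parts gives
$$e^2\le\|v(0)\|_{L^2}^2+C\eta_0\|v\|_S^2+2\|g\|_{S'}\|v\|_S.$$
For small $\eta_0$, this and \eqref{L4} prove the proposition for frequency localized $v$.

For general $v\in L^\infty H^1$, the norm $\|v\|_X$ is finite by Bernstein's inequality. Each $Pv$, $P\in\mathcal P$, solves \eqref{lin} with source $R_P(a,v)+P(g-a_xv)$. By \eqref{LP} and Lemma \ref{comm},
$$\|v\|_X\lesssim\|v(0)\|_{L^2}+\|g\|_{S'}+\eta_0\|v\|_X.$$
We absorb the last term. \qed

\section{Well-posedness at low regularity}
\subsection{Uniform bounds}
\begin{proposition}\label{unif}
There is $\eta_1\in(0,\eta_0)$ such that the following holds. Let $\eps>0$, let $u_0\in H^\infty$ and $f$ be smooth, and assume $\|u_0\|_{H^1}+\|f\|_{L^1([0,1];H^1)}\le\eta_1$. Then the smooth solution $u$ of \eqref{reg} exists on $[0,1]$ and satisfies \eqref{small}. If $f=0$, then
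\begin{equation}\label{H2}
\|u\|_S+\|u_x\|_S+\|u_t\|_S+\|u_{xx}\|_S\lesssim\|u_0\|_{H^2}.
\end{equation}
Let $\tilde u$ be any solution of \eqref{reg} on $[0,T]\subset[0,1]$, with parameter $\tilde\eps\ge0$, force $\tilde f\in L^1H^1$ and $\|\tilde u\|_{L^\infty_tH^1_x}\le\eta_0$. Then on $[0,T]$,
\begin{equation}\label{diff}
\|u-\tilde u\|_S\lesssim\|u_0-\tilde u(0)\|_{L^2}+\|f-\tilde f\|_{L^1_tL^2_x}+\eps^\mu+\tilde\eps^\mu.
\end{equation}
\end{proposition}

\begin{proof}
The functions $u$, $u_x$ and $u_t$ solve \eqref{lin} with sources $f$, $a_xu_x+f_x$ and $a_tu_x+f_t$. While \eqref{small} holds, we have $\|a_xu_x\|_{S'}\lesssim\eta_0\|u_x\|_S$ and $\|a_tu_x\|_{S'}\lesssim\eta_0\|u_t\|_S$. So Proposition \ref{linear} gives
$$\|u\|_S+\|u_x\|_S\lesssim\|u_0\|_{H^1}+\|f\|_{L^1_tH^1_x},\qquad\|u_t\|_S\lesssim\|u_t(0)\|_{L^2}+\|f_t\|_{L^1_tL^2_x}.$$
The first bound propagates \eqref{small} by a continuity argument. The second, with the equation, controls the $H^2$ norm. This proves existence on $[0,1]$ and \eqref{H2}.

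Finally, $v=u-\tilde u$ solves \eqref{lin} with $g=(F_\eps(u)-F_{\tilde\eps}(\tilde u))\tilde u_x+f-\tilde f$. By \eqref{F},
$$\|g\|_{S'}\lesssim\eta_0\|v\|_S+\eps^\mu+\tilde\eps^\mu+\|f-\tilde f\|_{L^1_tL^2_x},$$
and \eqref{diff} follows.
\end{proof}

\subsection{Uniqueness}
Consider two solutions of \eqref{forced} in $L^\infty([0,T];H^1)$ with the same data. After rescaling, both solutions and the force have norm at most $\eta_1/4$ on the whole interval. Approximate the data and the force by smooth ones, and let $\eps\to0$. By \eqref{diff}, the resulting smooth solutions converge to each of the two given solutions on $[0,\min\{1,T\}]$. Iterating in time proves Theorem \ref{dichotomy} a), and with it the uniqueness in Theorem \ref{main}.

\subsection{Global existence}
From now until the end of Section \ref{sec:wp-high}, $f=0$. Smooth solutions of \eqref{reg} conserve $M$ and
$$E_\eps(u)=\frac12\int|u_x|^2+\frac12\RE\int i\,h_\eps(|u|^2)\bar uu_x,\qquad h_\eps(r)=\frac1r\int_0^rF_\eps(\sqrt{r'})\,dr'.$$
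Since $0\le h_\eps(r)\le r^\sigma$, the second term of $E_\eps$ is $O(\|u\|_{L^2}^{1+\sigma}\|u_x\|_{L^2}^{1+\sigma})$. As $\sigma<1$, data with $\|u_0\|_{H^1}\le R$ satisfy $\sup_t\|u(t)\|_{H^1}\le C_R$, uniformly in $\eps$.

Rescale so that this bound is at most $\eta_1$, and iterate Proposition \ref{unif}. We find that smooth solutions are global and satisfy
\begin{equation}\label{globalH2}
\|u(t)\|_{H^2}\le C_Re^{C_R|t|}\|u_0\|_{H^2}.
\end{equation}
Any two of them satisfy \eqref{lip}, with $\eps^\mu+\tilde\eps^\mu$ added to the norm on the right.

Given $u_0\in H^1$, the smooth solutions with data $P_{\le1/\eps}u_0$, for dyadic $\eps\to0$, are therefore bounded in $L^\infty H^1$ and Cauchy in $C([-T,T];L^2)$. Their limit is a global solution of \eqref{gDNLS}. The bounds \eqref{lip} and \eqref{globalH2} pass to the limit.

\subsection{Continuous dependence}
The following is a version of the frequency envelope argument of Tao \cite{Tao}.

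\begin{lemma}\label{envelope}
Let $1\le s_0\le s<s_1$. Suppose that for all $T,R>0$, the solutions of \eqref{gDNLS} with $u_0\in H^\infty$ and $\|u_0\|_{H^{s_0}}\le R$ satisfy
$$\|u\|_{L^\infty([-T,T];B^{s_1})}\le C_{T,R}\|u_0\|_{H^{s_1}}.$$
Then $u_0\mapsto u$ maps $H^s$ continuously into $C([-T,T];H^s)$.
\end{lemma}

\begin{proof}
Compare $u$ with the solution whose data is $P_{\le N}u_0$. By \eqref{lip} and the hypothesis,
$$N^s\|P_Nu\|_{L^\infty_tL^2_x}\lesssim_{T,R}N^s\|P_{>N}u_0\|_{L^2}+N^{s-s_1}\|P_{\le N}u_0\|_{H^{s_1}}=:c_N(u_0).$$
By Schur's test, the sublinear map $u_0\mapsto(c_N)_{N\ge1}$ is bounded from $H^s$ to $\ell^2$. Hence $\|P_{>N}u\|_{L^\infty_tH^s_x}\to0$ as $N\to\infty$, uniformly for $u_0$ in a compact subset of $H^s$. The part $P_{\le N}u$ is continuous in time, and depends continuously on $u_0$ by \eqref{lip}.
\end{proof}

By \eqref{globalH2}, the lemma applies with $s_0=1$ and $s_1=2$. For $u_0\in H^\infty$, the approximations converge in $C([-T,T];H^1)$ by interpolation, so $M$ and $E$ are conserved. Continuity of the flow extends this to $u_0\in H^1$. Theorem \ref{main} is now proved for $1\le s<2$.

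\section{High regularity estimates}
By Lemma \ref{envelope}, we only need a priori bounds for $s$ near the upper threshold.

\begin{proposition}\label{high}
Let $\mu+2<s<\mu+\frac52$ and $\eps>0$. Let $u$ be a smooth solution of \eqref{reg} with $f=0$. If $\|u_0\|_{H^2}$ is small enough, depending only on $s$ and $\sigma$, then
$$\|u\|_{L^\infty([0,1];B^s)}\lesssim\|u_0\|_{B^s}.$$
\end{proposition}

\subsection{A Moser type estimate}
\begin{lemma}\label{moser}
Let $\eps>0$ and $g\in H^\infty(\R)$.

a) If $1+\frac\mu2<r<\frac54+\frac\mu2$ and $0<h<\frac13$, then
$$\|\delta_h^3F_\eps(g)\|_{L^{4/3}(0,1-3h)}\lesssim h^r\|g\|_{H^1}^{\mu-1}\|g\|_{H^r}.$$

b) If $\mu<r<\mu+\frac12$, then $\|F_\eps(g)\|_{B^r}\lesssim\|g\|_{H^2}^{\mu-1}(\|g\|_{B^r}+\|g\|_{H^2})$.
\end{lemma}

\begin{proof}
In both cases $\mu<r<3$. Let $m(t)=\max_{0\le j\le3}|g(t+jh)|$, and let $d_k(t)$ be the largest modulus of a $k$th difference of these four values. We claim that
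\begin{equation}\label{point3}
|\delta_h^3F_\eps(g)|\lesssim m^{\mu-1}d_3+d_1^{\mu-1}d_2+m^{\mu-r}d_1^r.
\end{equation}
If $d_1\gtrsim m$, the last term dominates $m^\mu$. If $d_1\ll m$, the cubic polynomial $p$ with $p(j)=g(t+jh)$ satisfies $|p|\sim m$ and $|p^{(k)}|\lesssim d_k$ on $[0,3]$. By \eqref{F},
$$|(F_\eps\circ p)'''|\lesssim m^{\mu-1}d_3+m^{\mu-2}d_1d_2+m^{\mu-3}d_1^3,$$
which gives \eqref{point3}. The same argument with three points shows that
\begin{equation}\label{point2}
|\delta_h^2F_\eps(g)|\lesssim\|g\|_{L^\infty}^{\mu-1}|\delta_h^2g|+d_1^\mu,
\end{equation}
where $d_1$ now refers to those three points.

The first two terms of \eqref{point3} are acceptable in $L^2$. In a), use $d_1\lesssim h^{1/2}\|g\|_{H^1}$ and $\|d_2\|_{L^2}\lesssim h^{\min\{r,2\}}\|g\|_{H^r}$, noting that $r<2+\frac{\mu-1}2$. In b), use $d_1\lesssim h\|g\|_{H^2}$ and $\|d_2\|_{L^2}\lesssim h^2\|g\|_{H^2}$.

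It remains to bound the third term in $L^p$, where $p=\frac43$ in a) and $p=2$ in b). In both cases $\beta:=p(r-\mu)$ lies in $(0,1)$. For $\gamma\in\{\RE g,\IM g\}$, put $\Gamma=|\gamma|^{\mu/r}\operatorname{sgn}\gamma$. Since $\mu/r<1$,
$$m^{\mu-r}d_1^r\lesssim\sum_\gamma\sum_{j=0}^2|\delta_h\Gamma(t+jh)|^r.$$
The $p$th power of the $L^p$ norm of this expression is $\lesssim h^{pr}\sum_\gamma\int|\gamma|^{-\beta}|\gamma'|^{pr}$. Here the integral is over $\{\gamma'\ne0\}$, restricted to $(0,1)$ in case a). To justify this across the zeros of $\gamma$, approximate $\Gamma$ by $\gamma(\gamma^2+\nu)^{(\mu/r-1)/2}$ and let $\nu\to0$.

Let $J$ range over the components of $\{\gamma'\ne0\}\setminus\mathbb Z$, and put $M_J=\sup_J|\gamma'|$. As $\gamma$ is monotone on $J$,
$$\int_J|\gamma|^{-\beta}|\gamma'|^{pr}\le M_J^{pr-1}\int_{\gamma(J)}|y|^{-\beta}dy\lesssim M_J^{p\mu}|J|^{1-\beta}.$$
Either $|J|=1$, or $\gamma'$ vanishes at an endpoint of $J$. So for $\frac12<\theta<1$, the Sobolev embedding on $J$ gives
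$$M_J\lesssim|J|^{\theta-\frac12}e_J,\qquad\sum_Je_J^2\lesssim\|g\|_{H^{1+\theta}}^2.$$
Here $e_J$ is the Gagliardo $H^\theta(J)$ seminorm of $\gamma'$, plus $\|\gamma'\|_{L^2(J)}$ if $|J|=1$.

In b), take $\theta=\frac34$. The sum over $J$ is then $\lesssim\sum e_J^{2\mu}\lesssim\|g\|_{H^2}^{2\mu}$, and b) follows from the description of $B^r$ by third differences. In a), take $\theta=\frac{r-1}\mu\in(\frac12,\frac34)$. Since $\mu\ge1$ and $\sum|J|\le1$, H\"older's inequality gives
$$\sum_JM_J^{p\mu}|J|^{1-\beta}\lesssim\sum_Je_J^{\frac{4\mu}3}|J|^{\frac{2\mu-1}3}\lesssim\|g\|_{H^{1+\theta}}^{\frac{4(\mu-1)}3}\sum_Je_J^{\frac43}|J|^{\frac13}\lesssim\|g\|_{H^{1+\theta}}^{\frac{4\mu}3}.$$
We conclude by the interpolation inequality $\|g\|^\mu_{H^{1+\theta}}\le\|g\|_{H^1}^{\mu-1}\|g\|_{H^r}$.
\end{proof}

\subsection{Proof of Proposition \ref{high}}
We work on $[0,1]$. Put $a=F_\eps(u)$ and $\rho=s/2$, so that $1+\frac\mu2<\rho<\frac54+\frac\mu2$. Define
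$$\eta=\|u_0\|_{H^2},\qquad Y=\|u\|_{L^\infty_tB^s}+\|u\|_{\mathcal C^\rho(L^2)}.$$
Then $\eta\lesssim Y<\infty$. From \eqref{H2} and the Gagliardo-Nirenberg inequalities in $x$,
\begin{equation}\label{lowdiff}
\|\delta_hu\|_S\lesssim\eta h,\qquad\|\delta_hu\|_{L^\infty_{t,x}}\lesssim\eta h^{\frac34},\qquad\|\delta_hu_x\|_{L^4_{t,x}}\lesssim\eta h^{\frac12}.
\end{equation}
The last bound places $u_x$ in $L^4_xW^{3/8,4}_t\subset L^4_xL^\infty_t$. As $u_x$ is also bounded,
\begin{equation}\label{maxl}
\|u_x\|_{L^k_xL^\infty_t}\lesssim\eta,\qquad4\le k\le\infty.
\end{equation}
Interpolating $\delta_h^3u$ between $L^2$ and $B^s$ shows that $u_x$ is $O(Y)$ in $\mathcal C^{\rho-\frac12}(L^2)$ and in $\mathcal C^{\rho-\frac34}(L^\infty)$. Since $\frac32<\rho<\frac94$, we deduce
\begin{equation}\label{highdiff}
\|\delta_h^2u\|_{L^\infty_tH^1_x}\lesssim Yh^{\rho-\frac12},\qquad\|\delta_hu_x\|_{L^\infty_{t,x}}\lesssim Yh^{\frac34}.
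\end{equation}
Finally, \eqref{point2} in the time variable and \eqref{lowdiff} give
\begin{equation}\label{a2}
|\delta_h^2a|\lesssim|\delta_h^2u|+d_1^\mu,\qquad\|d_1^\mu\|_{L^\infty_tL^2_x}\lesssim\eta h^{\frac{1+3\mu}4},\qquad\tfrac{1+3\mu}4>\rho-1.
\end{equation}

\smallskip\noindent\textbf{Comparison of time and space regularity.}
Let $A_h=e^{ih\partial_x^2}-1$. We claim that
\begin{equation}\label{compare}
\|\delta_h^3u-A_h^3u\|_{L^\infty_tL^2_x}\lesssim\eta Yh^\rho.
\end{equation}
Put $q=au_x$. Lemma \ref{moser} b) with $r=s-2$ and the product rule in Besov spaces give $\|q\|_{L^\infty_tB^{s-2}}\lesssim\eta Y$. As $s-2<4$, it follows that
$$\|A_h^2q\|_{L^\infty_tL^2_x}\lesssim\eta Yh^{\rho-1},\qquad\|A_hq\|_{L^\infty_tL^2_x}\lesssim\eta Yh^{\frac{\rho-1}2}.$$
The discrete Leibniz rule and \eqref{lowdiff}--\eqref{a2} give $\|\delta_h^2q\|_{L^\infty_tL^2_x}\lesssim\eta Yh^{\rho-1}$. By Plancherel's theorem, for any step $k$,
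$$\|\delta_k^2A_hq\|_{L^2}\le\|\delta_k^2q\|_{L^2}^{\frac12}\|\delta_k^2A_h^2q\|_{L^2}^{\frac12}\lesssim\eta Y(kh)^{\frac{\rho-1}2}.$$
Since $\frac{\rho-1}2<1$, Marchaud's inequality yields $\|\delta_hA_hq\|_{L^\infty_tL^2_x}\lesssim\eta Yh^{\rho-1}$. Now \eqref{compare} follows from Duhamel's formula in the form
$$(\delta_h^3-A_h^3)u(t)=\int_0^he^{i(h-\tau)\partial_x^2}(\delta_h^2+\delta_hA_h+A_h^2)q(t+\tau)\,d\tau.$$

As $s<6$, the $B^s$ norm of a function $\phi$ is equivalent to $\|\phi\|_{L^2}+\sup_{0<h<1/6}h^{-\rho}\|A_h^3\phi\|_{L^2}$. We use \eqref{compare} for $t\le\frac12$, and its time reversal for $t\ge\frac12$, to obtain
\begin{equation}\label{Yreduce}
Y\lesssim\eta+\eta Y+\sup_hh^{-\rho}\|\delta_h^3u\|_{L^\infty_tL^2_x},\qquad h^{-\rho}\|\delta_h^3u(0)\|_{L^2}\lesssim\|u_0\|_{B^s}+\eta Y.
\end{equation}

\smallskip\noindent\textbf{Estimate for the third difference.}
On $[0,1-3h]$, the function $\delta_h^3u$ solves \eqref{lin} with source $3g_1+3g_2+g_3$, where
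$$g_k(t)=\delta_h^ka(t)\;\delta_h^{3-k}u_x(t+kh).$$
We show that $\|g_k\|_{S'}\lesssim\eta Yh^\rho$. By \eqref{lowdiff} and \eqref{highdiff},
$$\|g_1\|_{S'}\le\|\delta_ha\|_{L^4_{t,x}}\|\delta_h^2u_x\|_{L^2_{t,x}}\lesssim\eta Yh^{\rho+\frac12}.$$
Using \eqref{a2} as well,
$$\|g_2\|_{S'}\lesssim\|\delta_h^2u\|_{L^2_{t,x}}\|\delta_hu_x\|_{L^4_{t,x}}+\|d_1^\mu\|_{L^\infty_tL^2_x}\|\delta_hu_x\|_{L^\infty_{t,x}}\lesssim\eta Y\big(h^\rho+h^{1+\frac{3\mu}4}\big).$$
This suffices because $1+\frac{3\mu}4\ge\frac54+\frac\mu2$.

For $g_3$, extend $u$ in time, by a higher order reflection and a cutoff, to a function $\tilde u$ supported in $[-1,2]$. Then $\tilde u$ is $O(Y)$ in $B^\rho_{2,\infty}(\R_t;L^2_x)$, and
$$\|\tilde u(\cdot,x)\|_{H^1_t}\lesssim n(x):=\|u(\cdot,x)\|_{H^1(0,1)}.$$
By \eqref{H2}, $\|n\|_{L^4}\lesssim\eta$. Fix $r\in(\rho,\frac54+\frac\mu2)$, and let $G$ be the smooth projection of $\tilde u$ to time frequencies $\lesssim h^{-1}$. Then
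$$\|\tilde u-G\|_{L^2_{t,x}}+h^r\|G\|_{L^2_xH^r_t}\lesssim Yh^\rho.$$
For each $x$, we apply Lemma \ref{moser} a) to $G(\cdot,x)$ and use $|F_\eps(u)-F_\eps(G)|\lesssim n^{\mu-1}|u-G|$. This gives
$$\|\delta_h^3a\|_{L^{4/3}_t}\lesssim n(x)^{\mu-1}\big(h^r\|G\|_{H^r_t}+\|\tilde u-G\|_{L^2_t}\big).$$
H\"older's inequality in $x$ and \eqref{maxl} with $k=\frac4{2-\mu}$ now give $\|g_3\|_{L^{4/3}_{t,x}}\lesssim\eta Yh^\rho$.

Proposition \ref{linear} and \eqref{Yreduce} yield $Y\lesssim\|u_0\|_{B^s}+\eta Y$. For small $\eta$ this completes the proof. \qed

\section{Well-posedness at high regularity}\label{sec:wp-high}
\subsection{Proof of Theorem \ref{main}}
Let $2\le s<\mu+\frac52$, and choose $s_1$ with $\max\{s,\mu+2\}<s_1<\mu+\frac52$. Consider smooth solutions of \eqref{reg} with $\|u_0\|_{H^2}\le R$. By \eqref{globalH2}, a rescaling that depends only on $R$ and $T$ makes their $H^2$ norms small throughout the rescaled interval $[-T,T]$. Finitely many applications of Proposition \ref{high} then give
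$$\|u\|_{L^\infty([-T,T];B^{s_1})}\le C_{T,R}\|u_0\|_{H^{s_1}},$$
uniformly in $\eps$. This bound survives the limit $\eps\to0$. Lemma \ref{envelope} with $s_0=2$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{nonexist}}
Here $0<\mu<2$. Suppose that $u\in C([0,T];H^s)$ is a solution; we may take $s=\mu+\frac52$. Since $|y|^\mu$ is not a polynomial, there is $\phi$ with $\hat\phi\in C_c^\infty(\R\setminus\{0\})$ and $c_\phi:=\int|y|^\mu\phi\,dy\ne0$. Put $\phi_N=N\phi(Nx)$. The orbit of $u$ is compact in $H^s$. Hence, uniformly in $t$,
$$\int u\phi_N\,dx=o(N^{-\mu-2}),\qquad\int u\phi_N''\,dx=o(N^{-\mu}).$$
The function $u_t$ is bounded, and $u_x$ is bounded and continuous. By dominated convergence, uniformly for $0\le t\le N^{-2}$,
$$N^\mu\int|u|^\mu u_x\phi_N\,dx=\int|Nu(t,y/N)|^\mu u_x(t,y/N)\phi(y)\,dy\longrightarrow c^{1+\mu}c_\phi.$$
Now test the equation against $\phi_N$ and integrate over $[0,N^{-2}]$. The nonlinear term equals $N^{-\mu-2}(c^{1+\mu}c_\phi+o(1))$, while all other terms are $o(N^{-\mu-2})$. This is a contradiction. \qed

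\section{Non-uniqueness for \texorpdfstring{$\sigma<\frac12$}{sigma<1/2}}
In this section $0<\mu<1$, and we prove Theorem \ref{dichotomy} b). Write $\cN(u)=|u|^\mu u_x$. We will prescribe one solution $u$ and define its force by
$$f_u=u_t-iu_{xx}-\cN(u).$$
Then $u+v$ is a solution with the same force exactly when
\begin{equation}\label{veq}
v_t=iv_{xx}+\cN(u+v)-\cN(u).
\end{equation}

\subsection{A relative energy estimate}
Fix an integer $m\ge1/\sigma$. A \emph{background} on a compact interval $J$, $|J|\le1$, is a continuous function $u$ which, on each of finitely many subintervals, has the form $\chi(t)W(t,x)^me^{i\vartheta(t,x)}$. Here $\chi\ge0$ is affine, $W\ge0$ and $\vartheta$ are real and $C^\infty$, and $W$ has compact support in $x$. Expressions with negative powers of $|u|$ are set to zero where $u=0$. For a background, $f_u\in L^\infty(J;H^1)$, and the following quantity is finite:
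$$\Theta=1+\sup_J\Big(\big\||u|^\mu\big\|_{L^2}+\big\||u|^{\mu-1}u_x\big\|_{L^1}\Big)+\int_J\big\||u|^{\mu-1}u_t\big\|_{L^2}+\big\||u|^{\mu-2}u_tu_x\big\|_{L^1}\,dt.$$
The linearization of $\cN$ is
\begin{equation}\label{DN}
D\cN(u)v=|u|^\mu\Big(v_x+\sigma\frac{u_x}uv+\sigma\frac{u_x}{\bar u}\bar v\Big).
\end{equation}
Since $\partial_x|u|^\mu=2\sigma|u|^\mu\RE(u_x/u)$, the operator $iD\cN(u)$ is symmetric for $\langle\cdot,\cdot\rangle$.

Let $\cR=\cN(u+v)-\cN(u)-D\cN(u)v$. We have $\big||u+v|^\mu-|u|^\mu\big|\le\min\{|v|^\mu,|u|^{\mu-1}|v|\}$. The first order Taylor remainder of $|\cdot|^\mu$ at $u$ is $O(|u|^{\mu-1-\theta}|v|^{1+\theta})$ for $0\le\theta\le1$. Therefore
\begin{align}
|\cN(u+v)-\cN(u)|&\le(|u|^\mu+|v|^\mu)|v_x|+|u|^{\mu-1}|u_x||v|,\label{N1}\\
|\cR|&\lesssim|u|^{\mu-1}|v||v_x|+|u|^{\mu-2}|u_x||v|^2\quad\text{where }u\ne0,\label{N2}\\
|\cR|&\lesssim|v|^\mu|v_x|+|u|^{\sigma-1}|u_x||v|^{1+\sigma}.\label{N3}
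\end{align}

\begin{lemma}\label{relative}
There are $C_0\ge1$ and $c_0>0$ with the following property. Let $u$ be a background on $[t_0,t_1]$, supported in $x$ in a compact interval $\Omega$. Suppose that $\sup_\Omega|v_0|<\beta$ and $\|v_0\|_{H^1}+\Theta\beta\le c_0$. Then \eqref{veq} has a solution with $v(t_0)=v_0$ on an interval $[t_0,t_*]\subset[t_0,t_1]$ such that
$$\|v\|_{L^\infty_tH^1_x}\le C_0(\|v_0\|_{H^1}+\Theta\beta),$$
and either $t_*=t_1$ or $\sup_\Omega|v(t_*)|=\beta$.
\end{lemma}

\begin{proof}
The functional $\mathcal G(w)=\frac1{\sigma+1}\RE\int i|w|^\mu\bar ww_x$ is $C^1$ on $H^1$, with gradient $2i\cN(w)$. Define
$$K(t,v)=\|v_x\|_{L^2}^2+\mathcal G(u+v)-\mathcal G(u)-2\langle i\cN(u),v\rangle.$$
Equation \eqref{veq} reads $2iv_t=\nabla_vK$. Project it orthogonally onto the complex span of the first $n$ Hermite functions, and take data in this span converging to $v_0$ in $H^1$. Peano's theorem gives a local solution, which we again denote by $v$.

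The projected system is Hamiltonian. By the symmetry of $iD\cN(u)$,
$$\frac d{dt}K=\partial_tK=2\langle i\cR,u_t\rangle.$$
Since $\langle|v|^\mu v_x,v\rangle=0$, we also have
$$\Big|\frac d{dt}\|v\|_{L^2}^2\Big|\le2\int|u|^\mu|v||v_x|+|u|^{\mu-1}|u_x||v|^2\,dx.$$
Stop at the first time when $\sup_\Omega|v|=\beta$, or at $t_1$. Up to that time, \eqref{N2} shows that $K+\|v\|_{L^2}^2$ varies by $O(\Theta\beta\sup_t\|v\|_{H^1}+\Theta\beta^2)$. By \eqref{N1},
$$\big|K-\|v_x\|_{L^2}^2\big|\lesssim\|v\|_{H^1}^{2+\mu}+\Theta\beta\|v\|_{H^1}+\Theta\beta^2.$$
For small $c_0$, a continuity argument gives the stated $H^1$ bound for large $n$. In particular, the projected solution exists up to the stopping time.

The pairings of these solutions with each Hermite function are uniformly Lipschitz in time. Along a subsequence, the stopping times converge, and the solutions converge weak-$*$ in $L^\infty H^1$ and locally uniformly in $(t,x)$. The limit has all the required properties.
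\end{proof}

\subsection{The amplification step}
Set $\gamma=\sigma/20$, $B=4C_0^4$, and
$$\mathcal A_\delta=\{v\in H^1:\|v\|_{L^\infty}\ge\delta,\ \|v\|_{H^1}\le\delta^{1-\gamma}\}.$$

\begin{proposition}\label{amplify}
There is $c_1>0$ such that the following holds for all small $\delta$. Given $v_0\in\mathcal A_\delta$, there are an interval $J$, a background $u$ vanishing at both endpoints of $J$, and a solution $v$ of \eqref{veq} on $J$ which starts at $v_0$ and ends in $\mathcal A_{B\delta}$. They satisfy
$$|J|+\|u\|_{L^\infty_tH^1_x}+\|v\|_{L^\infty_tH^1_x}+\|f_u\|_{L^1_tH^1_x}\le\delta^{c_1},\qquad\|f_u\|_{L^\infty_tH^1_x}\le C(\delta).$$
\end{proposition}

\begin{proof}
If $\|v_0\|_{L^\infty}\ge B\delta$, take $J$ to be a point. Otherwise, translate so that $|v_0(0)|\ge\delta$. Fix $1<\alpha<1/\mu$ and put
\begin{gather*}
N=\delta^{-\gamma/4},\qquad A=N^{-\alpha},\qquad\Lambda=\sigma A^\mu N,\qquad\tau=\Lambda^{-1}\log\tfrac1\delta,\\
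\ell=\delta^{3\gamma},\qquad h=\delta^{10\gamma}.
\end{gather*}
Both $NA$ and $\Lambda^{-1}$ tend to zero like positive powers of $\delta$. This is where we use $\mu<1$.

\smallskip\noindent\textbf{Step 1: An unstable mode.}
Let
$$c_N=2N-A^\mu,\qquad\nu=-N^2+A^\mu N+\Lambda,\qquad\omega=e^{i(Nx+\nu t)}.$$
By \eqref{DN}, the linearization of \eqref{veq} at the plane wave $A\omega$ is
$$v_t=\mathcal Lv:=iv_{xx}+A^\mu v_x+i\Lambda(v+\omega^2\bar v).$$
The substitution $v=\omega z(t,y)$, $y=x-c_Nt$, turns this into $z_t=iz_{yy}+i\Lambda\bar z$.

Fix an even $\zeta\in C_c^\infty(-1,1)$ with $\zeta\ge0$ and $\zeta\not\equiv0$. Define $\Psi=\psi_-+i\psi_+$, where $\psi_\pm$ are the real functions with
$$\hat\psi_\pm(t,\xi)=\Big(1\pm\frac{\xi^2}\Lambda\Big)^{\frac12}e^{-t\sqrt{\Lambda^2-\xi^4}}\,\Lambda^{-\frac14}\zeta(\Lambda^{-\frac14}\xi).$$
Then $\partial_t\psi_\mp=-(\Lambda\pm\partial_y^2)\psi_\pm$, which is the adjoint of the equation for $z$. Thus $\varphi=\omega\Psi(t,x-c_Nt)$ satisfies
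\begin{equation}\label{adjoint}
\frac d{dt}\langle v,\varphi\rangle=\langle v_t-\mathcal Lv,\varphi\rangle
\end{equation}
for any $v$. For $0\le t\le1$, the functions $e^{\Lambda t}\Psi(t,\Lambda^{-1/4}\cdot)$ form a bounded set of Schwartz functions. Hence
\begin{equation}\label{tails}
\|\Psi(t)\|_{L^2}\lesssim e^{-\Lambda t},\qquad\|\Psi(t)\|_{L^2(|y|\ge1/4)}\lesssim\delta.
\end{equation}
The function $\varphi_0=\varphi(0,\cdot)$ satisfies $|\varphi_0(0)|\sim1$, $\|\varphi_0'\|_{L^\infty}\lesssim N$ and $\|\varphi_0\|_{H^k}\lesssim N^k$ for $k=0,1,2$.

\smallskip\noindent\textbf{Step 2: The background.}
Let $w=w_1^m$, where $0\le w_1\in C_c^\infty(-\frac12,\frac12)$ equals $1$ on $[-\frac14,\frac14]$. Let $\chi$ be the tent function of height one on $[-h,0]$. We take a short pulse followed by a piece of the plane wave:
$$u=\begin{cases}
\chi(t)\,\ell^{1/\mu}w(x/\ell)e^{i(x/\ell+\theta)},&-h\le t\le0,\\[2pt]
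\min\{1,t/\delta\}\,U,\quad U:=Aw(x-c_Nt)\omega,&0\le t\le\tau.
\end{cases}$$
The pulse will give $v$ a component along the unstable mode. To choose its phase $\theta$, consider
$$\mathcal I(\theta)=\langle v_0,\varphi_0\rangle+\int_{-h}^0\langle i\partial_x^2v_0+D\cN(u)v_0,\varphi_0\rangle\,dt.$$
By \eqref{DN}, $\mathcal I(\theta)=\mathcal I_0+\RE(e^{2i\theta}Z)$, where $\mathcal I_0$ is independent of $\theta$ and
$$Z=\frac{\sigma h\ell}{1+\mu}\int(w^{\mu-1}w'+iw^\mu)e^{2iy}\,\overline{v_0\varphi_0}(\ell y)\,dy.$$
On the support of $w$ we have $v_0(\ell y)=v_0(0)+O(\delta^{1+\gamma/2})$ and $\varphi_0(\ell y)=\varphi_0(0)+O(N\ell)$. Furthermore,
$$\int(w^{\mu-1}w'+iw^\mu)e^{2iy}dy=i\Big(1-\frac2\mu\Big)\int w^\mu e^{2iy}dy\ne0,$$
because $\cos2y>0$ on the support of $w$. Thus $|Z|\gtrsim h\ell\delta$, and we can fix $\theta$ so that
\begin{equation}\label{seed}
|\mathcal I(\theta)|\gtrsim\delta^{1+13\gamma}.
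\end{equation}

Direct differentiation shows that $\Theta\lesssim N^3$ and $|u|^{\sigma-1}|u_x|\lesssim\ell^{-1}$. Also $|u|^{\mu-1}|u_x|\lesssim1$ for $t\le0$, and $|u|^{\mu-1}|u_x|\lesssim N$ for $t\ge0$. Apply Lemma \ref{relative} on $[-h,\tau]$ with $\Omega=[-N,N]$ and $\beta=2B\delta$. Since $\Theta\beta=o(\delta^{1-\gamma})$, we obtain a solution on $[-h,t_*]$ with $\|v\|_{H^1}\lesssim\delta^{1-\gamma}$. By \eqref{N3} and the choice of $\gamma$,
\begin{equation}\label{Rsmall}
\|\cR\|_{L^2}\lesssim\ell^{-1}\delta^{(1-\gamma)(1+\sigma)}\le\delta^{1+15\gamma}.
\end{equation}

\smallskip\noindent\textbf{Step 3: Growth.}
We claim that $t_*<\tau$. Suppose that $t_*=\tau$.

On $[-h,0]$, \eqref{N1} gives $\|v_t\|_{H^{-1}}\lesssim\delta^{1-\gamma}$, so $\|v(t)-v_0\|_{L^2}\lesssim h^{1/2}\delta^{1-\gamma}$. On this interval, the functional $\phi\mapsto\langle i\phi_{xx}+D\cN(u)\phi,\varphi_0\rangle$ has norm $O(N^2)$ on $L^2$. Therefore
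$$|\langle v(0),\varphi_0\rangle-\mathcal I(\theta)|\lesssim N^2h^{\frac32}\delta^{1-\gamma}+\delta^{1+15\gamma}=o(\delta^{1+13\gamma}).$$

On $[0,\tau]$, \eqref{N1} gives $\|v_t-\mathcal Lv\|_{L^2}\lesssim N\delta^{1-\gamma}$. Moreover, $v_t-\mathcal Lv=\cR$ where $t\ge\delta$ and $|x-c_Nt|<\frac14$. By \eqref{adjoint}, \eqref{tails} and \eqref{Rsmall},
$$|\langle v(\tau),\varphi(\tau)\rangle-\langle v(0),\varphi_0\rangle|\lesssim N\delta^{2-\gamma}+\delta^{1+15\gamma}=o(\delta^{1+13\gamma}).$$
But $|\langle v(\tau),\varphi(\tau)\rangle|\lesssim e^{-\Lambda\tau}\delta^{1-\gamma}=\delta^{2-\gamma}$, which contradicts \eqref{seed}. The claim follows, and so $\sup_\Omega|v(t_*)|=2B\delta$.

\smallskip\noindent\textbf{Step 4: Switching off.}
On $[t_*,t_*+\delta]$, replace the background by $(1-\frac{t-t_*}\delta)u(t_*)$. Again $\Theta\lesssim N^3$, and we apply Lemma \ref{relative} with $2\beta$ in place of $\beta$. Now $\|v_t\|_{H^{-1}}\lesssim N\delta^{1-\gamma}$, so by interpolation
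$$\|v(t)-v(t_*)\|_{L^\infty}\lesssim(N\delta)^{\frac14}\delta^{1-\gamma}=o(\delta).$$
Hence the solution reaches $t_*+\delta$. At that time $\|v\|_{L^\infty}\ge B\delta$ and $\|v\|_{H^1}\le2C_0^2\delta^{1-\gamma}\le(B\delta)^{1-\gamma}$. We take $J=[-h,t_*+\delta]$.

It remains to estimate the force. For the pulse, $\|u\|_{H^1}\lesssim\ell^{1/2}$ and $\|f_u\|_{L^1_tH^1_x}\lesssim\ell^{1/2}+h\ell^{-3/2}$. For the wave, $\|U\|_{H^1}\lesssim NA$ and
$$f_U=A\omega\big[i(A^\mu N+\Lambda)w+A^\mu w'-iw''-A^\mu w^\mu(w'+iNw)\big].$$
Thus $\|f_U\|_{L^1([0,\tau];H^1)}\lesssim\tau\Lambda NA=NA\log\frac1\delta$. Each of the two switching intervals of length $\delta$ contributes $O(NA+\ell^{1/2}+\delta N^3+\delta\ell^{-3/2})$. All these quantities, and $|J|$, are bounded by a positive power of $\delta$. The $L^\infty H^1$ bound follows from the same formulas.
\end{proof}

\subsection{Proof of Theorem \ref{dichotomy} b)}
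Let $\delta_k=B^{-k}\delta_0$, with $\delta_0$ so small that $\sum_k\delta_k^{c_1}<T$. For each $n$, start from any element of $\mathcal A_{\delta_n}$ and apply Proposition \ref{amplify} successively with $\delta=\delta_n,\dots,\delta_1$. Concatenating gives $u_n$, $v_n$ and a force $f_n=\sum_{k=1}^nf_{n,k}$, with
$$\|f_{n,k}\|_{L^1_tH^1_x}\le\delta_k^{c_1},\qquad\|f_{n,k}\|_{L^\infty_tH^1_x}\le C(\delta_k).$$
Translate in time and space so that the construction ends at time $T$ and $|v_n(T,0)|\ge\delta_0$. Extend all these functions by zero back to $t=0$.

Then $u_n$ solves \eqref{forced} with force $f_n$ and zero data. So does $u_n+v_n$, apart from one jump of size at most $\delta_n^{1-\gamma}$ in $H^1$. Both sequences are bounded in $L^\infty H^1$. The forces are equi-integrable in time, so both sequences are equicontinuous in $H^{-1}$ up to this vanishing jump.

Pass to a subsequence along which $u_n\to u$ and $v_n\to v$, locally uniformly and weak-$*$ in $L^\infty H^1$, and each $f_{n,k}$ has a weak-$*$ limit $f_k$ in $L^\infty H^1$. Then $f=\sum_kf_k$ satisfies $\|f\|_{L^1_tH^1_x}\le\sum_k\delta_k^{c_1}$, which is as small as we like. Both $u$ and $u+v$ solve \eqref{forced} with this force and zero data. They are distinct, since $|v(T,0)|\ge\delta_0$. \qed

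\begin{remark}\label{solitons}
For $\sigma<\frac12$, the bound \eqref{lip} fails without any force. This follows from a phase decoherence argument of the kind used by Biagioni and Linares \cite{BL}. For $N,\kappa>0$, the solitons of \cite{LSS} can be written as
$$u^{N,\kappa}=e^{i\kappa^2t+i(Nx-N^2t)}\Big(\frac{\kappa^2}N\Big)^{\frac1\mu}Q_{\kappa/N}\big(\kappa(x-2Nt)\big),$$
where
$$Q_r(y)=R_r(y)\exp\Big(\frac{ir}{\mu+2}\int_0^yR_r^\mu\Big),\qquad R_r(y)^\mu=\frac{\mu+2}{1+\sqrt{1+r^2}\cosh\mu y}.$$
Let $N\to\infty$, with $\kappa=\log N$ and $\tilde\kappa^2=\kappa^2+1$. Put $u=u^{N,\kappa}$ and $\tilde u=u^{N,\tilde\kappa}$. Their $H^1$ norms are $O(N^{1-1/\mu}\kappa^{2/\mu})$, which tends to zero. Since $\tilde\kappa/\kappa\to1$, we have $\|\tilde u(t)-e^{it}u(t)\|_{L^2}=o(\|u(0)\|_{L^2})$ uniformly in $t$. Hence $\|\tilde u(t)-u(t)\|_{L^2}/\|\tilde u(0)-u(0)\|_{L^2}\to\infty$ for every $t\notin2\pi\mathbb Z$.
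\end{remark}

\end{document}
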